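\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\title{A Short Proof of the Criteria for Rate and Bifurcation Induced\\
Transitions in Asymptotically Slow-Fast Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jelbart gave Melnikov conditions under which two slow manifolds, separated by a fast parameter ramp, join at an isolated value of a rate or bifurcation parameter. The proof combines geometric blow-up, center manifolds and Melnikov theory on non-compact domains. We replace all three by one contraction and one estimate: each parameter derivative of the fixed point costs at most one power of time, uniformly in the singular parameter. For scalar equations this proves the theorem as it was stated. In higher dimensions it proves the theorem when the decaying adjoint solution is unique up to scaling. This condition is implicit in the original argument, and we show that the statement is false without it. We also give a short proof of tracking and verify a conjectured rate induced transition.
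\end{abstract}

\noindent\textbf{Keywords:} Critical transitions, singular perturbations, Melnikov integrals, Lin's method

\noindent\textbf{MSC2020:} 34E15, 34C37, 34D09, 37C60.

\section{Introduction}
\label{sec:introduction}

Tipping under a parameter shift is commonly modelled by an asymptotically autonomous equation $x' = f(x,\gamma(\mu t),\sigma)$, in which a ramp $\gamma$ moves between two constant values at a rate $\mu$. Critical values of $\mu$, or of the bifurcation parameter $\sigma$, are detected by solutions which join a stable state of the past to an unstable state of the future; see e.g.~\cite{APW,KL,WXA}. Jelbart \cite{J} allowed the past and the future to drift slowly, by introducing the \textit{asymptotically slow-fast systems}
\begin{equation}
\label{eq:main}
x' = f(x,\gamma(\mu t),\eps t,\sigma,\eps), \qquad x\in\R^n, \quad 0<\eps\ll1 .
\end{equation}
The main result, \cite[Thm.~3.4]{J}, says when a slow manifold arriving from the past joins one which leaves into the future, and it locates the parameter value at which this happens.

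The difficulty is that these manifolds extend over times of order $1/\eps$, on which $\eps t$ does not tend to zero. One must show that the gap between them is nevertheless smooth up to $\eps=0$. In \cite{J} this is done by blowing up the switching manifold, constructing center manifolds in two charts, extending them into a third, and applying the Melnikov theory of \cite{W}. We know of no other proof.

Our argument needs no charts and no invariant manifold theorem. For $\eps>0$ only a compact time interval matters, so smoothness is immediate. Differentiating the equation $j$ times with respect to the parameters produces at most $j$ powers of $t$, and the solution inherits this bound uniformly in $\eps$. At $t=0$ the bound gives smoothness of the gap up to $\eps=0$. As $t\to\pm\infty$ it removes the boundary terms from the Melnikov integrals. Beyond calculus and the contraction principle, we use only the exponential dichotomy of a linear equation with hyperbolic limits, and for $n=1$ this is an explicit formula.

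The ingredients have classical sources. Solving on two half-lines with a jump in a prescribed direction is Lin's method \cite{Lin}, and Lemma \ref{lem:linear} is a version of the linear theory in \cite{Lin,Palmer}. Slow manifolds were obtained from integral equations in \cite{Sakamoto}. The works closest in method are \cite{Battelli,BL}, on connecting orbits in slowly varying systems without a ramp; see also \cite{BFW} for discontinuous systems. Smoothness in such problems is often proved with contractions on a scale of exponentially weighted spaces \cite{VvG}. We avoid this by passing to the limit in uniform derivative bounds, in the spirit of \cite[Ch.~6]{Henry}.

\

Section \ref{sec:setup} fixes the assumptions and Section \ref{sec:results} states the results. Section \ref{sec:construction} contains the contraction and the estimate, from which the theorems are deduced in Section \ref{sec:proofs}. Section \ref{sec:example} treats an example, and Section \ref{sec:summary} concludes.

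\section{Setup and assumptions}
\label{sec:setup}

Let $\mu>0$ and $\sigma\in\R$. The functions $f$ and $\gamma$ are $C^k$ with $k\ge3$, up to $\eps=0$ in the case of $f$. We assume that $\gamma(z)=O(|z|^{-1})$ as $z\to-\infty$ and $\gamma(z)=1+O(z^{-1})$ as $z\to\infty$. Write $s=\eps t$ for the slow time, $\R_\pm$ for the closed half-lines, and
\[
f_-(x,s,\sigma):=f(x,0,s,\sigma,0),\qquad f_+(x,s,\sigma):=f(x,1,s,\sigma,0).
\]

\begin{assumption}
\label{ass:hyp}
The vector fields $f_\pm(\cdot,0,\sigma)$ have hyperbolic zeros $x_\pm(\sigma)$. We write $h^\pm(s,\sigma)$ for the $C^k$ branches of zeros of $f_\pm$ with $h^\pm(0,\sigma)=x_\pm(\sigma)$.
\end{assumption}

By \textit{slow manifolds} $\mathcal S^\pm_\eps$ we mean solution curves $x=y^\pm(s)$ of \eqref{eq:main}, defined for $0\le\pm s\le\rho$, with two properties on compact subsets of $0<\pm s\le\rho$. First, $y^\pm=h^\pm+O(\eps)$, locally uniformly in $(\mu,\sigma)$. Second, $y^\pm\to h^\pm$ in $C^k$ as $\eps\to0$ if
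\begin{equation}
\label{eq:gamma}
z^j\gamma^{(j)}(z)\to0 \quad\text{as } |z|\to\infty,\qquad 1\le j\le k .
\end{equation}
These are the objects of \cite[Lem.~3.1]{J}. Condition \eqref{eq:gamma} makes the vector field itself converge in $C^k$. It is implicit in \cite{J}, where $\gamma(\pm1/z)$ is treated as $C^k$ at $z=0$, and we use it for nothing else.

One of $\mu,\sigma$ will be fixed. The other is called $\lambda$ and varies near a value $\lambda_c$, at which $(\mu,\sigma)=(\mu_c,\sigma_c)$. A \textit{connection} is a solution $\varphi$ of \eqref{eq:main} with $\eps=0$ such that $\varphi(t)\to x_\pm(\sigma)$ as $t\to\pm\infty$. Its adjoint equation is
\begin{equation}
\label{eq:adjoint}
\psi'=-D_xf(\varphi(t),\gamma(\mu t),0,\sigma,0)^{\mathrm T}\psi ,
\end{equation}
and we call $\psi$ \textit{decaying} if it tends to zero exponentially at both ends.

\begin{assumption}
\label{ass:connection}
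For $\lambda=\lambda_c$ there is a connection $\varphi$, and the decaying solutions of \eqref{eq:adjoint} form a line $\R\psi$.
\end{assumption}

The next assumption is needed in only one of the two cases below.

\begin{assumption}
\label{ass:family}
The pair $(\varphi,\psi)$ extends to connections $\varphi_\lambda$ and decaying adjoint solutions $\psi_\lambda$ for all $\lambda$ near $\lambda_c$, with $\psi_\lambda(0)\to\psi(0)$ as $\lambda\to\lambda_c$. If $n\ge2$, then also $\varphi_\lambda(0)$ is $C^k$ in $\lambda$ and $\varphi_\lambda\to\varphi$ uniformly.
\end{assumption}

\begin{remark}
\label{rem:hypotheses}
For $n=1$ the eigenvalue condition in \cite[Thm.~3.4]{J} says that $x_-$ attracts and $x_+$ repels. Then $\psi=\exp(-\int_0^tD_xf)$ is decaying. Hence Assumption \ref{ass:connection} follows from each case of \cite[Ass.~2]{J}, and Assumption \ref{ass:family} from case (I). For $n\ge2$ we have made explicit two things on which the proof in \cite{J} relies. It measures the gap by a single signed distance, which requires $\psi$ to be unique up to scaling. In case (I) it differentiates the integral $\G_\eps$ below with respect to $\lambda$, which presupposes a smooth family of connections. Unlike \cite{J}, we do not assume that connections are unique.
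\end{remark}

\section{Main results}
\label{sec:results}

\subsection{Bifurcation and rate induced transitions}

The Melnikov integrals of \cite{J} are
\[
\G_\eps=\int_\R\langle\psi,\,tf_s+f_\eps\rangle\,dt,\qquad
\G_\mu=\int_\R t\gamma'(\mu t)\langle\psi,f_\gamma\rangle\,dt,\qquad
\G_\sigma=\int_\R\langle\psi,f_\sigma\rangle\,dt ,
\]
where the partial derivatives of $f$ are evaluated at $(\varphi(t),\gamma(\mu t),0,\sigma,0)$ and $\lambda=\lambda_c$. The proof will show that $\G_\mu$ converges as an improper integral. We let $\G_\lambda$ stand for $\G_\mu$ or $\G_\sigma$, according to the meaning of $\lambda$. Under Assumption \ref{ass:family}, $\G_\eps(\lambda)$ denotes the first integral formed with $\varphi_\lambda$ and $\psi_\lambda$.

\begin{thm}
\label{thm:tipping}
Let Assumptions \ref{ass:hyp} and \ref{ass:connection} hold, and let $\rho>0$ be sufficiently small. In each case below there are $\eps_0>0$, an open interval $U\ni\lambda_c$ and slow manifolds $\mathcal S_\eps^\pm$ whose extensions intersect for exactly one value $\lambda=\lambda_*(\eps)$ in $U$, for every $\eps\in(0,\eps_0)$. The function $\lambda_*$ is $C^k$.
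\begin{enumerate}
\item (Transition I) Assumption \ref{ass:family} holds, $\G_\eps(\lambda_c)=0$ and $\G_\eps'(\lambda_c)\ne0$. In this case
\[
\lambda_*(\eps)=\lambda_c+O(\eps).
\]
\item (Transition II) $\G_\lambda\ne0$. In this case
\[
\lambda_*(\eps)=\lambda_c-\frac{\G_\eps}{\G_\lambda}\,\eps+O(\eps^2).
\]
\end{enumerate}
If $n=1$, the conclusions hold for every choice of slow manifolds whose end points $y^\pm(\pm\rho)$ are $C^k$ in $(\lambda,\eps)$ for $\eps>0$, with bounded $\lambda$-derivative. The choice affects $\lambda_*$ only by $O(\e^{-b/\eps})$ for some $b>0$.
\end{thm}

Taking $\lambda=\mu$ gives Assertions 1 and 2 of \cite[Thm.~3.4]{J}, and taking $\lambda=\sigma$ gives Assertions 3 and 4. The intersections are regular in the sense of \cite{J}, since $\lambda_*(\eps)$ is isolated. The last part covers, in particular, the slow manifolds which \cite{J} obtains from center manifolds.

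\begin{remark}
\label{rem:counterexample}
For $n\ge2$ the uniqueness of $\psi$ cannot be omitted, so \cite[Thm.~3.4]{J} needs this correction. Take a scalar equation to which any one of its assertions applies, and append
\[
x_2'=(2\gamma(\mu t)-1)x_2+\eps .
\]
The hypotheses printed in \cite{J} still hold, with the unique connection $(\varphi,0)$, the adjoint solution $(\psi,0)$ and the same integrals. However, $p(t)=\exp\int_0^t(1-2\gamma(\mu\tau))\,d\tau$ is positive and decaying, and $(px_2)'=\eps p$. An intersection would give a solution with $x_2=O(1)$ at both $t=\pm\rho/\eps$. Then $\eps\int_{-\rho/\eps}^{\rho/\eps}p\,dt$ would be exponentially small, which is false. So no slow manifolds intersect.

Nor can the conclusion hold for every choice of slow manifolds when $n\ge2$. If we append $x_2'=-x_2$ instead, we may take $x_2=\e^{-t}$ on $\mathcal S^+_\eps$, whereas $x_2(0)=O(\e^{-\rho/\eps})$ on every $\mathcal S^-_\eps$.
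\end{remark}

\subsection{Tracking}

The second result of \cite{J} also has a direct proof, independent of the above. Here $\mu$ and $\sigma$ are fixed.

\begin{thm}
\label{thm:tracking}
Let Assumption \ref{ass:hyp} hold, and let $\mathcal X\subset\R^n$ be a bounded, open, convex set containing $h^\pm(s)$ for $0\le\pm s\le\rho$. Suppose that, for $|s|\le\rho$ and small $\eps>0$, the vector field points strictly inwards on $\partial\mathcal X$ and the logarithmic norm of $D_xf$ is at most $l<0$ on $\mathcal X$. Then there is a $C^k$ function $\omega:[-\rho,\rho]\times(0,\eps_0)\to\mathcal X$ such that:
\begin{enumerate}
\item $\omega(\eps t,\eps)$ solves \eqref{eq:main}.
\item $\omega(\eps t,\eps)$ is Lipschitz in $(t,\eps)$ on $|t|\le M$, for each fixed $M$.
\item While $|s|\le\rho$, the distance from this solution to any other in $\mathcal X$ is multiplied by at most $\e^{l\tau}$ in time $\tau\ge0$.
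\item $\omega=h^\pm+O(\eps)$ on $\delta\le\pm s\le\rho$, for each fixed $\delta>0$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~3.7]{J}, except that the explicit constants in Assertion 2 are replaced by those in Section \ref{sec:proof_tracking}. Some change is necessary: the bound $\sup\|D_xf\|/|l|$ given there for increments in $t$ fails for $x'=-x+\kappa\gamma(t)$ with $\kappa$ large.

\section{Construction of the slow manifolds}
\label{sec:construction}

Throughout, $C$ denotes constants independent of $t$, $\lambda$ and $\eps$.

\subsection{The linear problem}

Let $A(t):=D_xf(\varphi(t),\gamma(\mu_ct),0,\sigma_c,0)$, and let $\Phi'=A\Phi$ with $\Phi(0)=I$. Since $A$ has hyperbolic limits at $\pm\infty$, it has exponential dichotomies on $\R_\pm$ \cite[Lecture 4]{Coppel}. That is, there are $\alpha>0$ and projections $P^\pm=I-Q^\pm$ such that, for $t,\tau\in\R_\pm$,
\begin{equation}
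\label{eq:dichotomy}
\begin{aligned}
|\Phi(t)P^\pm\Phi(\tau)^{-1}|&\le C\e^{-\alpha|t-\tau|}&&\text{if }|t|\ge|\tau|,\\
|\Phi(t)Q^\pm\Phi(\tau)^{-1}|&\le C\e^{-\alpha|t-\tau|}&&\text{if }|t|\le|\tau|.
\end{aligned}
\end{equation}
Thus $\Phi\xi$ decays exponentially on $\R_\pm$ if $\xi$ lies in the range $E^\pm$ of $P^\pm$, and grows exponentially otherwise. Put
\[
Z:=(E^-+E^+)^\perp,\qquad K:=E^-\cap E^+,
\]
and let $\Pi$ be the orthogonal projection onto $K$. For $z\in Z$ we have $z^{\mathrm T}\Phi^{-1}=z^{\mathrm T}Q^\pm\Phi^{-1}$, so the adjoint solution starting at $z$ is decaying. Conversely $\psi(0)\in Z$, because $\langle\psi,\Phi\xi\rangle$ is constant. Hence $Z=\R\psi(0)$.

Let $X_j$ be the Banach space of pairs $v=(v^-,v^+)$ of continuous functions $v^\pm:\R_\pm\to\R^n$ with
\[
\|v\|_j:=\sup_{\pm,\,t}\,(1+|t|)^{-j}|v^\pm(t)|<\infty .
\]
We regard $v$ as one function with a jump $[v]:=v^-(0)-v^+(0)$.

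\begin{lemma}
\label{lem:linear}
For $0\le j\le k$, $g\in X_j$ and $c\in K$, the problem
\[
v'=Av+g\ \text{ on }\R_\pm,\qquad [v]\in Z,\qquad \Pi v^-(0)=c
\]
has exactly one solution in $X_j$. It has the form $v=\Phi c+\T g$, where $\T$ is linear and $\|\T g\|_j\le L\|g\|_j$, with $\T$ and $L$ independent of $j$.
\end{lemma}

\begin{proof}
A particular solution of the differential equation is
\[
u^\pm(t)=\int_0^t\Phi(t)P^\pm\Phi(\tau)^{-1}g(\tau)\,d\tau+\int_{\pm\infty}^t\Phi(t)Q^\pm\Phi(\tau)^{-1}g(\tau)\,d\tau .
\]
By \eqref{eq:dichotomy} and $1+|\tau|\le(1+|t|)(1+|t-\tau|)$, we have $\|u\|_j\le C\|g\|_j$. The solutions in $X_j$ are $u^\pm+\Phi\xi^\pm$ with $\xi^\pm\in E^\pm$. The map $(\xi^-,\xi^+)\mapsto(\xi^--\xi^+,\Pi\xi^-)$ from $E^-\times E^+$ to $Z^\perp\times K$ is injective, hence bijective by counting dimensions. So the two conditions at $t=0$ determine $\xi^\pm$ as linear functions of $u^-(0)$, $u^+(0)$ and $c$. For $g=0$ the solution is $\Phi c$.
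\end{proof}

For $n=1$ we have $P^\pm=0$ and $K=\{0\}$, and this subsection reduces to the formula $(\T g)^\pm(t)=\psi(t)^{-1}\int_{\pm\infty}^t\psi g\,d\tau$.

\subsection{The contraction and the estimate}

We first move the rate out of the ramp, as is customary. With $\nu:=\mu_c/\mu$, a function $x(t)$ solves \eqref{eq:main} if and only if $x(\nu t)$ solves
\begin{equation}
\label{eq:F}
x'=F(x,t,\lambda,\eps):=\nu f(x,\gamma(\mu_ct),s,\sigma,\eps),\qquad s=\nu\eps t .
\end{equation}
We use this time variable until the end of Section \ref{sec:proof_tipping}. Since $\varphi$ and $\gamma$ are bounded, there is an $r>0$ such that
\begin{equation}
\label{eq:tube}
|D_xF-A(t)|\le\frac1{2L}\qquad\text{whenever}\quad|x-\varphi(t)|,\ |s|,\ |\lambda-\lambda_c|,\ \eps\le r .
\end{equation}
We call this region the \textit{tube}. Take a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-2,2]$ and $0$ outside $[-3,3]$, and set
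\[
N(v,t,\lambda,\eps):=\chi(s/\rho)\big(F(\varphi(t)+v,t,\lambda,\eps)-\varphi'(t)-A(t)v\big).
\]
Let $c(\lambda):=\Pi(\varphi_\lambda(0)-\varphi(0))$ in Case 1 of Theorem \ref{thm:tipping}, and $c(\lambda):=0$ in Case 2. Choose $\rho\le r/3$, $U$ and $\eps_0$ so small that $|\lambda-\lambda_c|,\eps\le r$ and
\[
\|\Phi c(\lambda)\|_0+L\|N(0,\cdot,\lambda,\eps)\|_0\le r/4,\qquad |h^\pm(s,\sigma)-x_\pm(\sigma_c)|\le r/2
\]
for $\lambda\in U$, $0\le\eps<\eps_0$ and $|s|\le2\rho$. By \eqref{eq:tube}, $|D_vN|\le1/(2L)$ for $|v|\le r$. Hence the right-hand side of
\begin{equation}
\label{eq:fixed}
v=\Phi c(\lambda)+\T N(v,\cdot,\lambda,\eps)
\end{equation}
is a $\frac12$-contraction of the ball $\|v\|_0\le r$, and its fixed point satisfies $\|v\|_0\le r/2$. The functions $x^\pm:=\varphi+v^\pm$ solve \eqref{eq:F} where $|s|\le2\rho$, and $[v]\in Z$. At $(\lambda,\eps)=(\lambda_c,0)$ we have $v=0$.

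The next lemma is the main step. We write $\partial^\beta$ for derivatives in $(\lambda,\eps)$ at fixed $t$.

\begin{lemma}
\label{lem:estimate}
For each $t$, the value $v^\pm(t)$ is $C^k$ in $(\lambda,\eps)$ for $\eps>0$, and $C^{k-1}$ on $U\times[0,\eps_0)$. These derivatives satisfy $|\partial^\beta v^\pm(t)|\le C(1+|t|)^{|\beta|}$.
\end{lemma}

\begin{proof}
The arguments of $f$ are bounded on the support of the cutoff, and every parameter derivative of $s=\nu\eps t$ is $O(|t|)$. Therefore
\begin{equation}
\label{eq:N}
|D_v^m\partial^\beta N|\le C(1+|t|)^{|\beta|}\qquad\text{for }|v|\le r,\quad m+|\beta|\le k .
\end{equation}
Near any $\eps>0$, $N$ vanishes outside a fixed compact $t$-interval. So \eqref{eq:fixed} is a $C^k$ equation in $X_0$, and its solution is $C^k$ by the implicit function theorem. For $1\le|\beta|\le k$, differentiation gives
\[
\partial^\beta v=\Phi\,\partial^\beta c+\T\big(D_vN\,\partial^\beta v+R_\beta\big).
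\]
Here $R_\beta$ is a finite sum of terms $D_v^m\partial^{\beta_0}N\,(\partial^{\beta_1}v,\dots,\partial^{\beta_m}v)$ with $m\ge0$, $\beta_0+\dots+\beta_m=\beta$ and $0<|\beta_i|<|\beta|$ for $i\ge1$. By \eqref{eq:N} and induction on $|\beta|$, we have $\|R_\beta\|_{|\beta|}\le C$. Lemma \ref{lem:linear} then yields
\[
\|\partial^\beta v\|_{|\beta|}\le C+\tfrac12\|\partial^\beta v\|_{|\beta|}.
\]
This norm is finite because $\partial^\beta v\in X_0$, so it is at most $2C$.

For fixed $t$, the derivatives of $v^\pm(t)$ of order less than $k$ are thus Lipschitz on $U\times(0,\eps_0)$, and $v^\pm(t)$ has a $C^{k-1}$ extension to $\eps=0$. The extension agrees with the fixed point $v_0$ at $\eps=0$, since \eqref{eq:fixed} and \eqref{eq:N} give $\|v-v_0\|_1\le\frac12\|v-v_0\|_1+C\eps$.
\end{proof}

\subsection{The outer limit}

\begin{lemma}
\label{lem:slow}
The curves $y^\pm(s):=x^\pm(s/(\nu\eps))$ are slow manifolds.
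\end{lemma}

\begin{proof}
Drop the superscripts, and let a dot denote $d/ds$. On $0<\pm s<2\rho$ we have
\begin{equation}
\label{eq:slow}
\eps\dot y=f(y,\gamma(\mu s/\eps),s,\sigma,\eps).
\end{equation}
Let $J\subset\operatorname{int}J'$ be compact intervals in this range, and let $B(s)$ be a value or an average of $D_xf$ in the tube at slow time $s$. Every $w\in C^1(J')$ satisfies
\begin{equation}
\label{eq:interior}
\sup_J|w|\le C\sup_{J'}\big(|\eps\dot w-Bw|+\eps|w|\big).
\end{equation}
Indeed, let $u(t)=\zeta(s)w(s)$, where $\zeta$ is a bump function supported in $J'$ and equal to $1$ on $J$. Then $u=\T(u'-Au)$ by Lemma \ref{lem:linear}. So $\|u\|_0\le2L\|u'-\nu Bu\|_0$ by \eqref{eq:tube}, which gives \eqref{eq:interior}.

For small $\eps$, both $y$ and $h$ lie in the tube over $J'$. Thus $w=y-h$ satisfies $\eps\dot w=Bw+O(\eps)$, and \eqref{eq:interior} gives $w=O(\eps)$.

Now assume \eqref{eq:gamma}, and suppose that $y\to h$ locally in $C^{j-1}$, where $1\le j\le k$. Differentiate \eqref{eq:slow} and the identity $f_\pm(h,s,\sigma)=0$, first $j-1$ times and then $j$ times. Comparing the results shows that $\eps y^{(j)}\to0$ and $\eps y^{(j+1)}-B(y^{(j)}-h^{(j)})\to0$ on $J'$, with $B=D_xf$ along $y$. For any fixed smooth $q$, \eqref{eq:interior} therefore gives
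\[
\limsup_{\eps\to0}\,\sup_J|y^{(j)}-q|\le C\sup_{J'}|h^{(j)}-q| .
\]
Letting $q\to h^{(j)}$ uniformly completes the induction.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tipping}}
\label{sec:proof_tipping}

The extended slow manifolds meet if and only if $x^-(0)=x^+(0)$. Since $[v]\in\R\psi(0)$, this happens exactly at the zeros of
\[
\D(\lambda,\eps):=\langle\psi(0),[v]\rangle .
\]
By Lemma \ref{lem:estimate}, $\D$ is $C^2$ up to $\eps=0$ and $C^k$ for $\eps>0$. Below we shrink $U$ and $\eps_0$ as needed.

Suppose that at $(\lambda,0)$ both $x^\pm(t)$ equal $\varphi_\lambda(\nu t)$, for a connection $\varphi_\lambda$ with decaying adjoint solution $\psi_\lambda$. This is always so at $\lambda_c$, with the pair $(\varphi,\psi)$. Let $\partial$ be $\partial_\lambda$ or $\partial_\eps$ at this point. Then $w=\partial v$ solves $w'=D_xF\,w+\partial F$ on each half-line, so
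\[
\langle\psi_\lambda(\nu t),w\rangle'=\langle\psi_\lambda(\nu t),\partial F\rangle .
\]
By Lemma \ref{lem:estimate}, $w$ grows at most linearly. Integration over both half-lines thus gives
\begin{equation}
\label{eq:melnikov}
\langle\psi_\lambda(0),\partial[v]\rangle=\int_\R\langle\psi_\lambda(\nu t),\partial F\rangle\,dt .
\end{equation}
For $\partial=\partial_\eps$ we have $\partial F=\nu(\nu tf_s+f_\eps)$, and the integral is $\G_\eps(\lambda)$. At $\lambda_c$, the choice $\partial=\partial_\sigma$ gives $\G_\sigma$. For $\partial=\partial_\mu$ at $\lambda_c$ we have $\partial F=-\varphi'/\mu_c$. Since $\varphi'$ is bounded and $\langle\psi,\varphi'\rangle'=\mu_c\gamma'(\mu_ct)\langle\psi,f_\gamma\rangle$, integration by parts gives
\[
-\frac1{\mu_c}\int_\R\langle\psi,\varphi'\rangle\,dt=\frac1{\mu_c}\int_\R t\,\langle\psi,\varphi'\rangle'\,dt=\G_\mu .
\]

\subsubsection{Proving Case 1}

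We claim that $x^\pm(t)=\varphi_\lambda(\nu t)$ at $\eps=0$ for all $\lambda\in U$. If $n\ge2$, then $\varphi_\lambda(\nu\,\cdot)-\varphi$ lies in the ball $\|v\|_0\le r$ by Assumption \ref{ass:family}. It solves \eqref{eq:fixed} by Lemma \ref{lem:linear}, so it is the fixed point. If $n=1$, then $A(-\infty)<0<A(\infty)$, and we may take $r$ so small that, for some $a,T>0$,
\begin{equation}
\label{eq:scalar}
\pm D_xF\ge a\qquad\text{in the tube, for }\pm t\ge T .
\end{equation}
Both $x^\pm(t)$ and $\varphi_\lambda(\nu t)$ lie in the tube as $t\to\pm\infty$. By \eqref{eq:scalar} a nonzero difference would be unbounded, and the claim follows.

Hence $\D(\lambda,0)=0$, and $\D=\eps\bar\D$ with the $C^1$ function $\bar\D(\lambda,\eps)=\int_0^1(\partial_\eps\D)(\lambda,\theta\eps)\,d\theta$. As $[v]=\D\,\psi(0)/|\psi(0)|^2$, equation \eqref{eq:melnikov} reads
\[
\frac{\langle\psi_\lambda(0),\psi(0)\rangle}{|\psi(0)|^2}\,\bar\D(\lambda,0)=\G_\eps(\lambda).
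\]
The prefactor tends to $1$ as $\lambda\to\lambda_c$, so $\bar\D(\cdot,0)$ has a simple zero at $\lambda_c$. The implicit function theorem gives a unique zero $\lambda_*(\eps)=\lambda_c+O(\eps)$ in $U$, which is $C^k$ for $\eps>0$.

\subsubsection{Proving Case 2}

By \eqref{eq:melnikov} and Taylor's theorem,
\[
\D(\lambda,\eps)=\G_\lambda\cdot(\lambda-\lambda_c)+\G_\eps\,\eps+O\big(|\lambda-\lambda_c|^2+\eps^2\big).
\]
As $\G_\lambda\neq0$, the implicit function theorem gives a unique zero in $U$, with the stated smoothness and expansion.

\subsubsection{Other choices of slow manifolds}

Let $n=1$, and let $\tilde x^\pm$ be the solutions of \eqref{eq:F} on another pair of slow manifolds as in the theorem. Put $d=\tilde x^\pm-x^\pm$ and $t_0=\pm\rho/(\nu\eps)$, so that $d(t_0)=O(\eps)$. As $t$ moves from $t_0$ to $0$, \eqref{eq:scalar} and Gronwall's inequality give
\[
|d(t)|\le C\eps\,\e^{-a|t-t_0|}
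\]
while $\tilde x^\pm$ is in the tube. Since $\|v\|_0\le r/2$, it never leaves. The condition on the end points and Lemma \ref{lem:estimate} give
\[
(\partial_\lambda d)(t_0)=O(1/\eps),\qquad(\partial_\lambda d)'=D_xF(\tilde x^\pm,t,\lambda,\eps)\,\partial_\lambda d+O(|d|/\eps),
\]
so $(\partial_\lambda d)(0)=O(\eps^{-1}\e^{-a|t_0|})$ by variation of constants. Thus $\D$ and $\partial_\lambda\D$ change by exponentially small amounts. In both cases $|\partial_\lambda\D|\ge\eps/C$ on $U$. The zero therefore remains unique and simple, hence $C^k$ in $\eps$, and it moves by $O(\e^{-b/\eps})$. \qed

\subsection{Proof of Theorem \ref{thm:tracking}}
\label{sec:proof_tracking}

Let $x(t,\eps)$ be the solution of \eqref{eq:main} which starts at $h^-(-\rho)$ when $t=-\rho/\eps$. It stays in $\mathcal X$, so $\omega(s,\eps):=x(s/\eps,\eps)$ is $C^k$ and satisfies Assertion 1. The logarithmic norm is convex. Hence if $w'=Bw+g$, where $B$ is an average of $D_xf$ over points of $\mathcal X$, then
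\[
|w(t)|\le\e^{l(t-t_0)}|w(t_0)|+\int_{t_0}^t\e^{l(t-\tau)}|g(\tau)|\,d\tau,\qquad t\ge t_0 .
\]
For the difference of two solutions, $g=0$, which gives Assertion 3. For $w=x-h^\pm(\eps t)$ on $s\in[-\rho,-\delta]$ or $s\in[\delta/2,\rho]$, we have $g=O(\eps)$, which gives Assertion 4. For $w=\partial_\eps x$ we have $g=tf_s+f_\eps$ and $w(-\rho/\eps)=O(\eps^{-2})$, so for $|t|\le M$
\[
|\partial_\eps x|\le\frac{\sup|f_\eps|+(M+|l|^{-1})\sup|f_s|}{|l|}+O(\eps^{-2}\e^{l\rho/\eps}).
\]
Together with $|x'|\le\sup|f|$, this proves Assertion 2. \qed

\section{Application to a scalar equation}
\label{sec:example}

The example in \cite[Sec.~6.1]{J} is
\[
x'=\gamma\,x(1-x^2)-(1-\gamma)x+A_0\sin(\eps t)+\eps(\sigma-\gamma^2),\qquad\gamma=\gamma(\mu t),
\]
where $\gamma'>0$ and $\gamma(-z)=1-\gamma(z)$. A rate induced transition was found there numerically for one ramp, and conjectured for all such ramps \cite[Rem.~6.2]{J}. We check the missing derivative condition.

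Here $\varphi=0$ and $\psi(t)=\e^{-V(\mu t)/\mu}$, where $V(z)=\int_0^z(2\gamma-1)$ is even. The even part of $\gamma^2$ is $q=(1+(V')^2)/4$. Therefore
\[
\G_\eps=(\sigma-m(\mu))\int_\R\psi\,dt,\qquad m(\mu):=\int_0^\infty q\,d\pi_\mu ,
\]
where $\pi_\mu$ is the probability measure on $\R_+$ with density proportional to $\e^{-V/\mu}$. Both $q$ and $V$ increase strictly on $\R_+$, so, as in Chebyshev's integral inequality,
\[
m'(\mu)=\frac1{2\mu^2}\iint\big(q(z)-q(\tilde z)\big)\big(V(z)-V(\tilde z)\big)\,d\pi_\mu(z)\,d\pi_\mu(\tilde z)>0 .
\]
The measure concentrates at $0$ as $\mu\to0$ and escapes to infinity as $\mu\to\infty$. Hence $m$ increases from $1/4$ to $1/2$. For each $\sigma\in(1/4,1/2)$, the function $\G_\eps$ thus has exactly one zero $\mu_c>0$. This zero is simple, and Case 1 of Theorem \ref{thm:tipping} applies.

\section{Summary and outlook}
\label{sec:summary}

All four transition criteria of \cite{J} follow from the fixed point equation \eqref{eq:fixed}, the bound in Lemma \ref{lem:estimate} and the identity \eqref{eq:melnikov}. The uniqueness of $\psi$ served only to turn $[v]=0$ into a single equation. When $\dim Z>1$ the construction is unchanged and \eqref{eq:melnikov} holds for each decaying adjoint solution, so the same approach is available for connections of higher codimension with correspondingly many parameters. Hyperbolicity of $x_\pm$, on the other hand, is essential to our argument. If the ramp acts near a fold of the critical manifold, blow-up is likely to remain the appropriate tool.

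\begin{thebibliography}{99}

\bibitem{APW} P.~Ashwin, C.~Perryman and S.~Wieczorek, \emph{Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping}, Nonlinearity, 30 (2017); arXiv:1506.07734.

\bibitem{Battelli} F.~Battelli, \emph{Heteroclinic orbits in singular systems: a unifying approach}, J. Dynam. Differential Equations, 6 (1994), pp.~147--173.

\bibitem{BFW} F.~Battelli, M.~Fe\v{c}kan and J.~Wang, \emph{Heteroclinic solutions in singularly perturbed discontinuous differential equations: a non-generic case}, Electron. J. Qual. Theory Differ. Equ., (2024), No.~27, pp.~1--30.

\bibitem{BL} F.~Battelli and C.~Lazzari, \emph{Heteroclinic orbits in systems with slowly varying coefficients}, J. Differential Equations, 105 (1993), pp.~1--29.

\bibitem{Coppel} W.~A.~Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math.~629, Springer, 1978.

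\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math.~840, Springer, 1981.

\bibitem{J} S.~Jelbart, \emph{Rate and bifurcation induced transitions in asymptotically slow-fast systems}, arXiv:2401.08482, 2024.

\bibitem{KL} C.~Kuehn and I.~P.~Longo, \emph{Estimating rate-induced tipping via asymptotic series and a Melnikov-like method}, Nonlinearity, 35 (2022); arXiv:2011.04031.

\bibitem{Lin} X.-B.~Lin, \emph{Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect.~A, 116 (1990), pp.~295--325.

\bibitem{Palmer} K.~J.~Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations, 55 (1984), pp.~225--256.

\bibitem{Sakamoto} K.~Sakamoto, \emph{Invariant manifolds in singular perturbation problems for ordinary differential equations}, Proc. Roy. Soc. Edinburgh Sect.~A, 116 (1990), pp.~45--78.

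\bibitem{VvG} A.~Vanderbauwhede and S.~A.~van Gils, \emph{Center manifolds and contractions on a scale of Banach spaces}, J. Funct. Anal., 72 (1987), pp.~209--224.

\bibitem{W} M.~Wechselberger, \emph{Extending Melnikov theory to invariant manifolds on non-compact domains}, Dyn. Syst., 17 (2002), pp.~215--233.

\bibitem{WXA} S.~Wieczorek, C.~Xie and P.~Ashwin, \emph{Rate-induced tipping: thresholds, edge states and connecting orbits}, Nonlinearity, 36 (2023); arXiv:2111.15497.

\end{thebibliography}

\end{document}
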